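\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\q}{\mathfrak q}
\newcommand{\hW}{\widehat W}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}

\title{Cut Points and the Scaling Limit of Quadrangulations with a Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bettinelli proved that uniform quadrangulations with $n$ faces and a boundary of length of order $\sqrt n$ have subsequential scaling limits, and that each limit is a closed disc of Hausdorff dimension $4$ whose boundary has dimension $2$. We give a short proof. Instead of determining which points of the coding forest are glued together, we show only that the limit has no cut point, and this forces its topology. The same volume bound that excludes cut points gives both dimensions. We also recover the regimes of short and long boundaries.
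\end{abstract}

\section{Introduction}

\subsection{Motivations}

A quadrangulation with a boundary is a rooted planar map in which every face has degree $4$, except possibly the face to the left of the root. That face is called external. Its contour, which need not be simple, is the boundary. We are interested in the shape of a large random map of this kind, equipped with its graph distance.

For maps without boundary, Le Gall \cite{LG07} described every scaling limit as an explicit quotient of the Brownian tree. Le Gall and Paulin \cite{LGP08} deduced that it is a sphere. Miermont \cite{Mie08} gave a second proof using Whyburn's regular convergence, which still depends on Le Gall's analysis of the quotient. Bettinelli \cite{Bet15} extended this approach to maps with a boundary. His argument is reused for general surfaces in \cite{Bet16}. Bettinelli and Miermont \cite{BM17}, who proved that the limit is unique, quote \cite{Bet15} for its topology and dimensions.

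The difficult part of \cite{Bet15} is to find all pairs of points of the coding forest at distance zero. This requires a study of how discrete geodesics cross subtrees, and fine snake estimates from \cite{LG07,LG10}. It also requires that the contour and label processes share no increase point, which is proved with Shepp's covering theorem at its critical parameter. The purpose of this paper is to show that none of these steps is needed.

\subsection{Main results}

Let $(\sigma_n)$ be positive integers with $\sigma_n/\sqrt{2n}\to\sigma\in[0,\infty]$. Let $\q_n$ be uniform among quadrangulations with $n$ internal faces and boundary length $2\sigma_n$. Write $V_n$ for its vertex set, $d_n$ for its graph distance, and $a_n=(8n/9)^{1/4}$. Metric spaces converge in the Gromov--Hausdorff sense, and $\dim$ is Hausdorff dimension.

\subsubsection{Generic case}

The following statement gathers Theorems 1--3 of \cite{Bet15}.

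\begin{thm}\label{main}
Let $0<\sigma<\infty$. Every increasing sequence of integers has a subsequence along which $(V_n,d_n/a_n)$ converges in distribution. Any such limit $X$ is almost surely homeomorphic to the closed disc, with $\dim X=4$ and $\dim\partial X=2$.
\end{thm}

\subsubsection{Singular cases}

The next statement gathers Theorems 4 and 5 of \cite{Bet15}. Its limits are defined in Section~\ref{secsing}.

\begin{thm}\label{sing}
If $\sigma=0$, then $(V_n,d_n/a_n)$ converges in distribution to the Brownian map. If $\sigma=\infty$, then $(V_n,d_n/\sqrt{2\sigma_n})$ converges in distribution to the Continuum Random Tree.
\end{thm}

\subsection{Organization of this paper and general strategy}

Sections \ref{secbij} and \ref{secconv} recall the coding by a labeled forest and construct $X$ in the usual way. Labels measure the distance to a base point. Section \ref{seccut} contains the main argument. Suppose that a point $p$ with label $h$ cuts a region off from the base point. In that region, every point with label at most $h+\eps$ is within distance $\eps$ of $p$. A tree that meets the region and has a label below $h$ supplies more than $\eps^{-1/2}$ such points, at well separated contour times. A ball of radius $\eps$ has too little volume to hold them.

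Section \ref{secreg} deduces the topology by a deterministic argument, and Section \ref{secsing} proves Theorem \ref{sing}. Section \ref{secsnake} proves the three estimates on labels that we use. The external inputs to Theorem \ref{main} are the coding bijection, the invariance principle for labeled forests, basic properties of the Brownian snake, and Whyburn's theorem. No result about the Brownian map or disc is used in its proof.

Several ideas are borrowed. Playing the mass of subtrees against an upper bound on the volume of balls is Le Gall's idea \cite[Proposition 4.2]{LG07}, and Lemma \ref{exits} is an easier substitute for his Lemma 5.3. The volume bound is known, for the sphere \cite{LG10} and for the disc \cite{GM19}; we reprove it, using re-rooting as in \cite{LG10}. Corollary \ref{dimension} follows the pattern of Kaufman's theorem \cite{Kau69}. The use of regular convergence comes from \cite{Mie08,Bet15}. The role of cut points in limits of discs goes back to Whyburn \cite{Why35}; see \cite{Dot24} for a modern account. Our contribution is the direct proof that $X$ has no cut point, with short proofs of the estimates it needs.

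\section{The Bouttier--Di Francesco--Guitter bijection}\label{secbij}

Choose $v^\bullet$ uniformly in $V_n$. Since $|V_n|=n+\sigma_n+1$ is deterministic, $(\q_n,v^\bullet)$ is a uniform pointed quadrangulation. Label each vertex by its distance to $v^\bullet$, shifted so that the root vertex has label $0$. The labels along the boundary form a bridge $\xi(0),\dots,\xi(2\sigma_n)$ with steps $\pm1$. Let $i_1<\dots<i_{\sigma_n}$ be the times at which its downward steps start, and let $\rho_j$ be the boundary vertex visited at time $i_j$.

The bijection of \cite{BDG04} draws on $V_n\setminus\{v^\bullet\}$ a forest of $\sigma_n$ plane trees, rooted at $\rho_1,\dots,\rho_{\sigma_n}$. It has $n$ edges, along which labels change by $-1$, $0$ or $1$. The forest with its label increments is uniform, the bridge $\xi$ is uniform, and the two are independent.

Put $N=2n+\sigma_n-1$, and let $v_0,\dots,v_N$ be the concatenation of the contour sequences of the trees. If $v_i$ lies in the $j$-th tree, let $C_n(i)$ be its height plus $\sigma_n-j+1$. Let $Z_n(i)$ be its label, and put $L_n(i)=Z_n(i)-\xi(i_j)$. The edges of $\q_n$ join each $v_i$ to the next term, in cyclic order, with a smaller label, or to $v^\bullet$ if there is none. Following these edges gives
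\begin{align}
d_n(v^\bullet,v_i)&=Z_n(i)-\min Z_n+1,\label{d1}\\
d_n(v_i,v_j)&\le Z_n(i)+Z_n(j)-2\min_I Z_n+2,\label{d2}
\end{align}
where $I$ is either of the two cyclic intervals with ends $i$ and $j$.

\section{Construction of the limit}\label{secconv}

Except in Section \ref{secsing}, we assume $0<\sigma<\infty$.

\subsection{Convergence of the coding functions}\label{seccod}

Let $C$ be a Brownian motion started at $\sigma$ and conditioned to first hit $0$ at time $1$. Write $\underline C_s=\min_{[0,s]}C$. Given $C$, let $L$ be the continuous centered Gaussian process with covariance $\min_{[s,t]}(C-\underline C)$ for $s\le t$. The invariance principle for labeled forests \cite[Corollary 16]{Bet10} says that $(C_n(N\cdot)/\sqrt{2n},L_n(N\cdot)/a_n)$ converges in distribution to $(C,L)$ for the uniform norm.

Since $2\sqrt{2n}/a_n^2=3$, Donsker's theorem for bridges shows that $x\mapsto\xi(2\sigma_nx/\sigma)/a_n$ converges to $b$, which is $\sqrt3$ times an independent Brownian bridge on $[0,\sigma]$. Moreover $i_j=2(j-1)+\xi(i_j)$. So, jointly with the above, $Z_n(N\cdot)/a_n$ converges to
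\[Z_s=L_s+b(\sigma-\underline C_s),\qquad 0\le s\le1.\]

We call the circle $\R/\sigma\Z$ the \emph{floor}. Each excursion of $C-\underline C$ codes a real tree, in which times $s<t$ are identified when $C_s=C_t=\min_{[s,t]}C$. This tree carries the labels $Z$ and is grafted at the point $\sigma-\underline C_s$ of the floor.

If $C$ is simply stopped at $0$, without conditioning, we speak of the \emph{free} forest. Its trees form a Poisson process along the floor, and our forest is the free one conditioned on total duration $1$. Let $j_x$ be the density of the hitting time of $-x$ by Brownian motion. For an arc $J$ of length $|J|<\sigma$, let $m_J$ be the total duration of the trees on $J$. Then
\begin{equation}\label{ac}
\text{the law of the trees on $J$ has the bounded density }\ \frac{j_{\sigma-|J|}(1-m_J)}{j_\sigma(1)}
\end{equation}
with respect to their free law.

In particular, the following Brownian properties hold almost surely. The local minima of $C$ are distinct, the closed set $\{C=\underline C\}$ has dimension $1/2$, and $C$ is H\"older of every order below $1/2$. Given $C$, the increment $Z_s-Z_t$ is centered Gaussian with variance at most $3(C_s+C_t-2\min_{[s,t]}C)$. By Kolmogorov's criterion, $Z$ is H\"older of every order below $1/4$.

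\subsection{Convergence of the distances}\label{secdist}

We argue as in \cite{LG07}. By \eqref{d2} and the triangle inequality, the functions $(i/N,j/N)\mapsto d_n(v_i,v_j)/a_n$, interpolated to $[0,1]^2$, are tight. Any sequence of integers thus has a subsequence along which they converge to a continuous pseudo-metric $D$, jointly with the coding functions. We fix such a subsequence and, by Skorokhod's theorem, assume that convergence is almost sure.

Let $X=[0,1]/\{D=0\}$, with projection $\pi$ and measure $\mu=\pi_*\Leb$. The correspondence pairing $v_{\lfloor Ns\rfloor}$ with $\pi(s)$ has distortion tending to $0$, so $(V_n,d_n/a_n)\to(X,D)$. This proves the first assertion of Theorem \ref{main}. Every limit law arises in this way, after a further extraction. As a limit of metric graphs, $X$ is geodesic.

Let $s^\bullet$ be a limit point of rescaled times at which $Z_n$ is minimal, and put $x^\bullet=\pi(s^\bullet)$. From \eqref{d1} and \eqref{d2},
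\begin{equation}\label{D}
D(s^\bullet,s)=Z_s-\min Z,\qquad D(s,t)\le Z_s+Z_t-2\min_I Z,
\end{equation}
for both cyclic intervals $I$ with ends $s,t$. Hence $Z$ may be viewed as a function on $X$, and $\pi$ is H\"older of every order below $1/4$.

\begin{lem}\label{tree}
If $s<t$ and $C_s=C_t=\min_{[s,t]}C$, then $D(s,t)=0$. Thus $\pi$ induces a continuous map from each tree into $X$.
\end{lem}

\begin{proof}
As local minima are distinct, we may assume, after splitting $[s,t]$ at most once, that $C>C_s$ on $(s,t)$. Fix $r\in(s,t)$ and $c\in(C_s,C_r)$. The two ends of the excursion of $C_n$ above $\lfloor c\sqrt{2n}\rfloor$ that straddles $Nr$ code the same vertex. In the limit we get $s'\in(s,r)$ and $t'\in(r,t)$ with $C_{s'}=C_{t'}=c$ and $D(s',t')=0$. As $c\downarrow C_s$, these times tend to $s$ and $t$.
\end{proof}

\begin{lem}\label{reroot}
Let $\nu_s$ be the image of $\Leb$ under $D(s,\cdot)$, and let $U$ be an independent uniform time. Then $\nu_U$ and $\nu_{s^\bullet}$ have the same law.
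\end{lem}

\begin{proof}
Counting upward steps shows that $v_0,\dots,v_i$ contains $i/2+O(\max C_n)=i/2+o(n)$ distinct vertices. So the rescaled time of first visit to a uniform vertex is asymptotically uniform. The empirical measure of rescaled distances from an independent uniform vertex therefore converges in law to $\nu_U$. The one from $v^\bullet$ converges to $\nu_{s^\bullet}$. These two empirical measures have the same law.
\end{proof}

\section{Absence of cut points}\label{seccut}

\subsection{Three estimates on the labels}

The following lemmas concern only $(C,Z)$ and are proved in Section \ref{secsnake}. By a dyadic $\eps$ we mean a power of $1/2$.

\begin{lem}\label{thin}
There is a constant $K=K(\sigma)$ such that, for all $h\in\R$, $\eps>0$ and integers $k\ge0$,
\[\Pb\big(\min Z>h,\ \Leb\{Z\le h+\eps\}\ge2k\eps^4\big)\le K\,15^{-k}.\]
\end{lem}

\begin{lem}\label{exits}
Almost surely, every tree has the following two properties. First, its minimal label $m$ is attained at a single time. Second, for almost every time $s$ of the tree, every $h\in(m,Z_s)$ and every small enough dyadic $\eps$, there are more than $\eps^{-1/2}$ times $t$ of the tree such that
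\begin{itemize}
\item[(a)] $Z_t\le h+\eps$, and all labels on the branch from $s$ to $t$ exceed $h$;
\item[(b)] $Z$ oscillates by at least $\eps$ between any two of these times.
\end{itemize}
\end{lem}

\begin{lem}\label{floor}
Almost surely, for every $h\in\R$, each component of $\{b>h\}\subseteq\R/\sigma\Z$ of length less than $\sigma$ carries a tree with a label strictly below $h$.
\end{lem}

\subsection{Volume of balls and dimensions}

Write $B(p,\eps)$ for a closed ball of $X$.

\begin{prop}\label{volume}
Almost surely, for every $\delta>0$, all small enough $\eps$ and all $p\in X$, we have $\mu(B(p,\eps))\le\eps^{4-\delta}$, and $\pi^{-1}(B(p,\eps))$ is covered by at most $\eps^{-2\delta}$ intervals of length $\eps^{4+\delta}$.
\end{prop}

\begin{proof}
Fix $R,\delta>0$ and put $v=\eps^{4-\delta}$. Let $E_\eps$ be the event that $\diam X\le R$ and some ball of radius $\eps$ has mass greater than $v$. On this event, $\pi(U)$ falls in that ball with conditional probability at least $v$. Lemma \ref{reroot} gives
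\[v\,\Pb(E_\eps)\le\Pb\big(\nu_{s^\bullet}([0,2\eps])>v,\ \nu_{s^\bullet}([0,R])=1\big).\]
On the event on the right, $-R\le\min Z\le0$. If $h\in\eps\Z$ satisfies $h<\min Z\le h+\eps$, then also $\Leb\{Z\le h+3\eps\}>v$. Summing Lemma \ref{thin} over the possible values of $h$ yields
\[\Pb(E_\eps)\le v^{-1}(R/\eps+2)\,K\,15^{-\lfloor\eps^{-\delta}/162\rfloor}.\]
This is summable over dyadic $\eps$. As $R$ and $\delta$ are arbitrary, the first claim follows.

Now cut $[0,1]$ into intervals of length $\eps^{4+\delta}$, the last one possibly shorter. For small $\eps$, H\"older continuity shows that those meeting $\pi^{-1}(B(p,\eps))$ lie in $\pi^{-1}(B(p,2\eps))$. Their number is thus at most $1+(2\eps)^{4-\delta/2}\eps^{-4-\delta}\le\eps^{-2\delta}$.
\end{proof}

\begin{corol}\label{dimension}
Almost surely, $\dim\pi(E)=4\dim E$ for every $E\subseteq[0,1]$.
\end{corol}

\begin{proof}
H\"older continuity gives $\dim\pi(E)\le4\dim E$. Conversely, let $\alpha>\dim\pi(E)$, and cover $\pi(E)$ by balls of arbitrarily small radii $\eps_i$ with $\sum\eps_i^\alpha\le1$. Proposition \ref{volume} turns this into a cover of $E$ by small intervals whose lengths, raised to the power $(\alpha+2\delta)/(4+\delta)$, sum to at most $1$. Letting $\delta\to0$ gives $\dim E\le\alpha/4$.
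\end{proof}

\subsection{The main argument}

\begin{prop}\label{nocut}
Almost surely, $X\setminus\{p\}$ is connected for every $p\in X$.
\end{prop}

\begin{proof}
Suppose that $X\setminus\{p\}$ is the disjoint union of two nonempty open sets. Let $A$ be one that does not contain $x^\bullet$, and put $h=Z(p)$. A geodesic from $a\in A$ to $x^\bullet$ passes through $p$, so
\begin{equation}\label{behind}
Z(a)=h+D(p,a)>h\qquad\text{for all }a\in A.
\end{equation}
A set on which $Z>h$ avoids $p$. Therefore
\begin{equation}\label{conn}
\text{a connected set that meets $A$, and on which $Z>h$, lies in $A$.}
\end{equation}
We say that a tree meets $A$ if its image in $X$ does.

\emph{Step 1: a tree that meets $A$ has no label below $h$.} Suppose it has one. Since $A$ is open, we may apply Lemma \ref{exits} at a time $s$ with $\pi(s)\in A$. By (a) and \eqref{conn}, the resulting times $t$ satisfy $\pi(t)\in A$. Then \eqref{behind} gives $\pi(t)\in B(p,\eps)$. By (b) and H\"older continuity, when $\eps$ is small, an interval of length $\eps^{4+1/5}$ contains at most one of these times. Proposition \ref{volume} with $\delta=1/5$ now gives $\eps^{-1/2}<\eps^{-2/5}$, which is false.

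\emph{Step 2: a tree that meets $A$ lies in $A\cup\{p\}$, and its root lies in $A$.} The contour of the tree is a closed curve. By Step 1 and the first part of Lemma \ref{exits}, its labels exceed $h$ except possibly at one time. That time does not code the root, which is visited at both ends of the contour. A circle minus a point is connected, so \eqref{conn} applies.

\emph{Step 3: every tree meets $A$.} Let $T_x$ be the hitting time of $\sigma-x$ by $C$, and put $\beta(x)=\pi(T_x)$. By Lemma \ref{tree} and $D(0,1)=0$, this is a continuous map from the floor to $X$. We have $Z\circ\beta=b$, and the root of a tree grafted at $x$ is mapped to $\beta(x)$.

The time intervals of the trees are dense in $[0,1]$, so some tree meets $A$. By Step 2, $\beta(x)\in A$ for some $x$. Let $J$ be the component of $\{b>h\}$ containing $x$. By \eqref{conn}, $\beta(J)\subseteq A$, so no tree on $J$ has a label below $h$. By Lemma \ref{floor}, $J$ is the whole floor, except possibly for the point where $b$ is minimal. Almost surely no tree is grafted at that point, because its law is diffuse and it is independent of $C$. This proves Step 3.

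The closed set $A\cup\{p\}$ thus contains every tree. By density it equals $X$, a contradiction.
\end{proof}

\section{Regularity of quadrangulations}\label{secreg}

\subsection{Whyburn's theorem}

We use \cite[Theorem 6.4]{Why35} in the following form. See \cite[Section 2]{Mie08} for the comparison with the original homological definitions.

\begin{thm}[Whyburn]\label{why}
In a compact metric space, let $M_n$ be geodesic subspaces homeomorphic to the closed disc. Assume that $M_n\to M$ and $\partial M_n\to\Gamma$ in the Hausdorff sense, where $\Gamma$ is not a point. Assume also that for each $\eps>0$ there is $\eta>0$ such that, for large $n$:
\begin{itemize}
\item[(R0)] two points of $\partial M_n$ at distance less than $\eta$ lie in a connected subset of $\partial M_n$ of diameter less than $\eps$;
\item[(R1)] a loop in $M_n$ of diameter less than $\eta$ is contractible within its $\eps$-neighborhood in $M_n$.
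\end{itemize}
Then $M$ is homeomorphic to the closed disc and $\partial M=\Gamma$.
\end{thm}

\subsection{Representation as metric surfaces}

We use a variant of the construction in \cite{Mie08,Bet15}. Give the edges of $\q_n$ length $1$, and fill each internal face with a round hemisphere whose equator has length $4$. Attach the cylinder $(\R/2\sigma_n\Z)\times[0,1]$ by its bottom circle along the contour of the external face. The result $S_n$ is a sphere with an open disc removed from inside the external face, hence a closed disc.

Give $S_n$ its length metric. The added pieces create no shortcuts, and every point is within distance $2$ of a vertex. Now divide distances by $a_n$ and glue each $S_n$ to $X$ using the correspondence of Section \ref{secdist}. This places all these spaces in one compact metric space, in which $S_n\to X$ and $v_{\lfloor Ns\rfloor}\to\pi(s)$ uniformly in $s$.

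Let $\beta_n:\R/\sigma\Z\to\partial S_n$ be the constant-speed parametrization that starts above the root and follows the direction of $\xi$. We claim that $\beta_n\to\beta$ uniformly. Let $x_n\to x$ in $[0,\sigma]$. Runs of upward steps of $\xi$ have length $o(a_n)$, because $b$ is continuous. So $\beta_n(x_n)$ is at distance $o(1)$ from a root $\rho_{j_n}$ with $j_n/\sqrt{2n}\to x$. Any limit point $t$ of the rescaled times of first visit to $\rho_{j_n}$ satisfies $C_t=\underline C_t=\sigma-x$. By Lemma \ref{tree}, $\pi(t)=\beta(x)$, which proves the claim.

Since $Z\circ\beta=b$, the curve $\beta$ is not constant on any arc.

\subsection{Proof of Theorem \ref{main}}

\begin{lem}\label{split}
Suppose that, along a subsequence, $S_n=A_n\cup B_n$ with $A_n,B_n$ closed and nonempty, and $\diam(A_n\cap B_n)\to0$. Then $\min(\diam A_n,\diam B_n)\to0$.
\end{lem}

\begin{proof}
Otherwise, after extraction, $A_n$ and $B_n$ converge to closed sets $A$ and $B$ of positive diameter, and $A_n\cap B_n$ converges to a point $p$. We have $X=A\cup B$. If $z\in A\cap B$, take points of $A_n$ and of $B_n$ tending to $z$. A geodesic between them meets $A_n\cap B_n$, so $z=p$. Thus $X\setminus\{p\}$ is disconnected, contrary to Proposition \ref{nocut}.
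\end{proof}

\paragraph{Condition (R0).} Suppose that $\beta(x)=\beta(y)$ for distinct points $x,y$ of the floor. Choose $x_n\to x$ and $y_n\to y$ so that $\beta_n(x_n)$ and $\beta_n(y_n)$ lie above boundary corners. Join these points by going down the cylinder, along a geodesic of $\q_n$, and up again. This is a simple arc of length $o(1)$ meeting $\partial S_n$ only at its ends. It splits $S_n$ into two closed discs, each containing one of the two boundary arcs. The diameters of these boundary arcs have positive limits, contradicting Lemma \ref{split}.

So $\beta$ is injective. By uniform convergence, if two points of $\partial S_n$ are at distance $o(1)$, then so are their parameters on the floor. The shorter boundary arc between them then has diameter $o(1)$. This is (R0).

\paragraph{Condition (R1).} Let $K_n$ be the range of a loop in $S_n$, with $\diam K_n\to0$ along a subsequence. Identify $S_n$ topologically with the unit disc of the plane, and let $\Omega_n$ be the unbounded component of $\R^2\setminus K_n$. The closed sets
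\[A_n=\R^2\setminus\Omega_n,\qquad B_n=(S_n\cap\Omega_n)\cup K_n\]
have union $S_n$ and intersection $K_n$. Since $B_n\supseteq\partial S_n$, Lemma \ref{split} gives $\diam A_n\to0$. The set $A_n$ is a plane continuum with connected complement, so it has arbitrarily small simply connected neighborhoods in the plane. Contract the loop in one of them, and compose with the radial retraction onto the disc. This contracts the loop within distance $o(1)$ of $K_n$, proving (R1).

\medskip
By Theorem \ref{why}, $X$ is a closed disc whose boundary is the range of $\beta$. By Lemma \ref{tree}, that range is $\pi(\{C=\underline C\})$. Corollary \ref{dimension} gives $\dim X=4$ and $\dim\partial X=4\cdot\frac12=2$. \qed

\section{Singular cases}\label{secsing}

Let $\mathbf e$ be a normalized Brownian excursion. The Continuum Random Tree is the quotient of $[0,1]$ by the pseudo-metric $\delta_{\mathbf e}(s,t)=\mathbf e_s+\mathbf e_t-2\min_{[s,t]}\mathbf e$. In this section, $Z$ is centered Gaussian given $\mathbf e$, with covariance $\min_{[s,t]}\mathbf e$. The Brownian map \cite{LG13,Mie13} is the quotient of $[0,1]$ by the largest pseudo-metric $D^*$ that vanishes on $\{\delta_{\mathbf e}=0\}$ and satisfies the inequality in \eqref{D}.

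We use two results of Chassaing and Schaeffer \cite{CS04} about a uniform labeled tree with $m$ edges and root label $0$. Its contour and label functions, divided by $\sqrt{2m}$ and $a_m$, converge to $(\mathbf e,Z)$. Its largest absolute label has fourth moment at most $cm$, for a constant $c$. Given their sizes, the trees of our forest are uniform. So, for a family of trees selected by their sizes and having $m$ edges in total,
\begin{equation}\label{small}
\Pb\big(|L_n|>r\text{ somewhere on this family}\mid\text{sizes}\big)\le cm/r^4.
\end{equation}

\subsection{Case $\sigma=0$}

Let $p_k(m)$ be the probability that a simple random walk first hits $-k$ at time $2m+k$. For $k=\sigma_n=o(\sqrt n)$, the hitting time formula and the local limit theorem give $p_k(n)\sim kp_1(n)$. Fix $\eta\in(0,1/2)$. Since $p_1$ decreases, the probability that some tree has more than $(1-\eta)n$ edges is
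\[\frac{k}{p_k(n)}\sum_{j<\eta n}p_1(n-j)p_{k-1}(j)\ \ge\ \frac{kp_1(n)}{p_k(n)}\sum_{j<\eta n}p_{k-1}(j)\longrightarrow1.\]
The largest tree thus has $n-o(n)$ edges in probability. The values of $\xi$ and, by \eqref{small}, the labels of the other trees are $o(a_n)$ in probability. Hence $Z_n(N\cdot)/a_n\to Z$, jointly with the convergence of the contour of the largest tree to $\mathbf e$.

Section \ref{secdist} now applies with $\mathbf e$ in place of $C$, and shows that any subsequential limit satisfies $D\le D^*$. We conclude by the re-rooting argument of \cite[Section 8]{LG13}. For independent uniform times $U,U'$, Lemma \ref{reroot} shows that $D(U,U')$ has the law of $Z_U-\min Z$. So does $D^*(U,U')$, by \cite[Corollary 7.3]{LG13}. Thus $D(U,U')=D^*(U,U')$ almost surely, and $D=D^*$ by continuity. \qed

\subsection{Case $\sigma=\infty$}

By \eqref{small}, $M=\max|L_n|$ is $o(\sqrt{\sigma_n})$ in probability. By \eqref{d1} and \eqref{d2}, every vertex is within distance $3M+3$ of some $\rho_j$. Write $\lambda_j$ for the label of $\rho_j$. Given $i$ and $j$, let $k$ and $l$ minimize $\lambda$ on the two cyclic intervals with ends $i,j$, and put
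\[\Delta(i,j)=\lambda_i+\lambda_j-2\max(\lambda_k,\lambda_l).\]
By planarity, a path from $\rho_i$ to $\rho_j$ meets a geodesic from $\rho_k$ or from $\rho_l$ to $v^\bullet$. It therefore visits a label at most $\max(\lambda_k,\lambda_l)$. Together with \eqref{d2}, this gives, as in \cite{Bet15},
\[\Delta(i,j)\le d_n(\rho_i,\rho_j)\le\Delta(i,j)+2M+2.\]
By Donsker's theorem, $\Delta/\sqrt{2\sigma_n}$ converges uniformly, in distribution, to the same functional of a standard Brownian bridge. Shifting the bridge cyclically to its minimum produces $\mathbf e$ \cite{Ver79} and turns this functional into $\delta_{\mathbf e}$. This completes the proof of Theorem \ref{sing}. \qed

\section{Proofs using the Brownian snake}\label{secsnake}

The Brownian snake $W_s$ records the labels along the branch from the root to the point visited at time $s$. Its tip is $\hW_s$. Let $\Pb_w$ be its law started from a continuous path $w:[0,\zeta]\to\R$ and stopped when its lifetime reaches $0$. Let $\N_x$ be its excursion measure from $x$, and let $\ell$ be the duration of an excursion. We need the following standard facts.

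\begin{itemize}
\item[(S1)] The snake is strong Markov. Under $\Pb_w$, the trees grafted along $w$ form a Poisson process of intensity $2\,dt\,\N_{w(t)}$, and they are explored in order of decreasing $t$ \cite[Chapter IV and Lemma V.5]{LG99}. Given $b$, the labeled free forest over an interval is such a snake, where $w$ is $b$ read backward.
\item[(S2)] For $x>0$, we have $\N_x(\min\hW\le0)=u(x):=3/(2x^2)$ \cite[Lemma 2.1]{LGW06}.
\item[(S3)] If $B$ is a Brownian motion started at $x$ and $F\ge0$ is measurable, then
\[\N_x\Big(\int_0^\ell F\big((W_{(s-r)^+})_{r\ge0}\big)\,ds\Big)=\int_0^\infty\E\big[\E_{B|_{[0,t]}}[F]\big]\,dt.\]
This is Bismut's decomposition; see the proof of \cite[Theorem 2.2]{LGW06}.
\item[(S4)] $\N_0$-a.e., the minimum of $\hW$ is attained once. The measure $\N_0(dW)\,\mathbf 1_{[0,\ell]}(s)\,ds$ is preserved by re-rooting the tree at time $s$ and subtracting $\hW_s$ from its labels \cite[Proposition 2.5 and Theorem 2.3]{LGW06}.
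\item[(S5)] Fix $y<0$ and work under $\N_0(\,\cdot\mid\min\hW\le y)$. Consider the subtrees that start where a branch from the root first hits $y$. Given a random variable $\mathcal Z_y$, the exit mass, they form a Poisson process of intensity $\mathcal Z_y\N_y$. This is the special Markov property \cite{LG95}; see also \cite[Proposition 13]{ALG18}.
\end{itemize}

\subsection{Proof of Lemma \ref{thin}}

Let $V$ be the time that $\hW$ spends in $(0,\eps]$ before it enters $(-\infty,0]$ or the snake stops. We first show that
\begin{equation}\label{mean}
\E_w[V]\le\eps^4/15\qquad\text{for every }w.
\end{equation}
Let $B$ be a Brownian motion started at $x>0$, with hitting time $\tau$ of $0$, and put $H_t=\exp(-2\int_0^tu(B_r)\,dr)$. By (S1)--(S3),
\[\N_x(V)=\E\int_0^\tau\mathbf 1_{\{B_t\le\eps\}}H_t\,dt.\]
Define
\[f(x)=\frac{x^2}2-\frac{2x^3}{5\eps}\quad(0<x\le\eps),\qquad f(x)=\frac{\eps^4}{10x^2}\quad(x\ge\eps).\]
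This function is positive and $C^1$, and $\frac12f''-2uf=-\mathbf 1_{(0,\eps)}$ away from $\eps$. By It\^o's formula, $f(B_t)H_t+\int_0^t\mathbf 1_{\{B_r\le\eps\}}H_r\,dr$ is a nonnegative local martingale on $[0,\tau)$. Hence $\N_x(V)\le f(x)$. Since $x^2f(x)$ is nondecreasing, we also have $f\le\eps^4u/15$.

If $w(\zeta)\le0$, then $V=0$. Otherwise let $t_0$ be the last zero of $w$, or $0$ if there is none. A tree grafted at $t$ contributes to $V$ only if $t>t_0$ and no earlier tree has reached $0$. By (S1),
\[\E_w[V]\le\frac{\eps^4}{15}\int_{t_0}^\zeta2u(w(t))\exp\Big(-\int_t^\zeta2u(w(r))\,dr\Big)dt\le\frac{\eps^4}{15}.\]
This proves \eqref{mean}. Apply Markov's inequality and the strong Markov property each time the accumulated time reaches a multiple of $\eps^4$. We obtain $\Pb_w(V\ge k\eps^4)\le15^{-k}$ for every $w$.

On the event in the lemma, the forest over one of the two halves of the floor stays above $h$ and spends time at least $k\eps^4$ in $(h,h+\eps]$. Condition on $b$, subtract $h$ from the labels, and use \eqref{ac} for each half. \qed

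\subsection{Proof of Lemma \ref{exits}}

By \eqref{ac}, it suffices to argue under $\N_0$. The first property is part of (S4). By re-rooting, it suffices to prove the second for $s=0$, with (b) holding on both cyclic intervals between any two of the times.

Fix $\eta>0$ and let $\eps<\eta$. For $y<0$, let $G(y,\eps)$ count the subtrees in (S5) that reach $y-\eps$. Given their number, each of them reaches $y-\eta$ with probability $u(\eta)/u(\eps)=\eps^2/\eta^2$. Therefore
\[\sum_{y\in\eps\Z,\ y\le-\eta}\N_0\big(G(y,\eps)\le\eps^{-1/2},\ \min\hW\le y-\eta\big)
\le\frac{\eps^{3/2}}{\eta^2}\sum_{k\ge\eta/\eps}u(k\eps)\le\frac{3\eps^{1/2}}{\eta^3}.\]
This is summable over dyadic $\eps$. So, almost everywhere and for every rational $\eta>0$, none of these events occurs once the dyadic $\eps$ is small enough.

Given $h\in(\min\hW,0)$, choose a rational $\eta>0$ with $\min\hW+\eta\le h\le-2\eta$. Let $y$ be the point of $\eps\Z$ in $(h,h+\eps]$. For small dyadic $\eps$ we get $G(y,\eps)>\eps^{-1/2}$. Take the starting times of these subtrees. They satisfy (a), since they code first hitting points of $y$. Each cyclic interval between two of them contains the whole contour of one of the subtrees, which gives (b). \qed

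\subsection{Proof of Lemma \ref{floor}}

Call a component \emph{bad} if it violates the lemma. A bad component contains a rational point $q$, and its closure lies in an arc $J$ with rational ends and length less than $\sigma$. Fix $q$ and $J$. The increments of a Brownian bridge are invariant under rotation of the floor, so on $J$ they are absolutely continuous with respect to Brownian increments. By this and \eqref{ac}, we may replace the floor by $\R$, the forest by the free one, and $b$ by $\sqrt3$ times a two-sided Brownian motion with $b(q)=0$.

Fix $0<\eps<\eta$, and suppose that $q$ lies in a bad component at a level $h\le-\eta$. Choose $a\in\eps\Z$ with $-a<h\le-a+\eps$, so that $a>\eta$. On each side of $q$, the process $a+b$ reaches $\eps$ before we meet a tree with a label at most $-a$.

For fixed $a$, the two sides are independent. Put $Y_t=a+b(q+t)$, and let $\tau$ be its hitting time of $\eps$. By (S1) and (S2), the event on one side has probability
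\[\E\exp\Big(-\int_0^\tau\frac{3\,dt}{Y_t^2}\Big)\le\frac\eps a.\]
Indeed, $Y$ has generator $\frac32\,d^2/dy^2$, so $Y_t^{-1}\exp(-\int_0^t3Y_r^{-2}\,dr)$ is a bounded martingale up to time $\tau$. Summing over $a=k\eps$, the probability of such a bad component is at most $\sum_{k>\eta/\eps}k^{-2}\le2\eps/\eta$. Let $\eps\to0$, and then $\eta\to0$. \qed

\end{document}
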